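# Perturbative BV-BFV formalism with homotopic renormalization: the general elliptic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every renormalized perturbative BV theory with elliptic free part has a BV-BFV quantization, in any dimension and to all orders. We construct a square-zero renormalized BFV operator, states that solve the modified quantum master equation, and a gluing formula along any closed two-sided hypersurface. No topological direction, product structure or local boundary condition is assumed, and nothing is required beyond the bulk quantum master equation. The state complex of a region is quasi-isomorphic to its complex of quantum observables.

**Contents.** 1. Introduction. 2. Algebraic Preliminaries. 3. Polarization on a Collar. 4. BV-BFV Description of an Elliptic Theory. 5. Gluing. 6. From States to Observables.

## 1 Introduction

Costello's formalism [Cos, CG] constructs perturbative gauge theories on manifolds without boundary. Gauge invariance is expressed by the Batalin–Vilkovisky (BV) quantum master equation (QME). Ultraviolet divergences are handled by a family of mutually homotopic regularizations, known as homotopic renormalization. The output is an effective action and a factorization algebra of observables, but no space of states.

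Spaces of states are the subject of the BV-BFV program of Cattaneo, Mnev and Reshetikhin [CMR1, CMR2]. Its axioms [CMR3, §2.2] ask for a complex on each hypersurface, a state satisfying a modified quantum master equation (mQME) on each manifold with boundary, and a gluing formula. They have been verified in particular models, such as BF-like theories [CMR2] and two-dimensional Yang–Mills theory [IM]. Gluing is also known for two-dimensional scalar fields [KMW], and for the three-dimensional quartic model with a special cutoff [Iv]. Gluing compatible with renormalization in higher dimensions is stated as a goal in [MW].

Two general results are close to ours. Rabinovich [Rab] constructs observables for theories that are topological normal to the boundary and carry a local boundary condition. Rejzner and Schiavina [RS] obtain an mQME with a smoothened boundary in the Lorentzian algebraic setting.

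Wang and Yan [WY] combined homotopic renormalization with BV-BFV formalism for topological quantum mechanics (TQM). They proposed to extend this to non-topological theories, and left open the renormalization of the BFV operator in dimension greater than one. We solve both problems for all theories with elliptic free part.

### 1.1 Main results

Consider a theory in the sense of Section 2.1, on the interior $M^\circ$ of a compact manifold $M$ with boundary. We may add finitely many decoupled auxiliary fields with algebraic action. Then the following statements hold.

* **BFV operator** (Theorems 3.3 and 4.2). On any collar of a closed hypersurface there are a graded space $L$ and a second-order differential operator $\Omega$ on $\mathcal O(L)[[\hbar]]$ with $\Omega^2=0$. They involve only the theory on the collar. Disjoint unions give tensor products, and a change of renormalization scale conjugates $\Omega$. The symbol of $\Omega$ is a BFV charge on $T^*L$ that describes the classical theory near the boundary.

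* **mQME** (Theorem 4.4). There are a finite-dimensional space $R$ of residual fields and a state $\psi_M=e^{S^{\rm eff}/\hbar}$, with $S^{\rm eff}\in\mathcal O(R\oplus L)[[\hbar]]$, such that
$$(\hbar^2\Delta_R+\Omega)\,\psi_M=0 .$$
Up to equivalence, $\psi_M$ does not depend on the gauge fixing. For closed $M$ it is the exponential of Costello's effective action.

* **Gluing** (Theorem 5.2). Let $M_\Sigma$ be $M$ cut along a closed two-sided hypersurface $\Sigma$, separating or not. There is a pairing $\langle-\rangle_\Sigma$, built from the collar of $\Sigma$, such that $\langle\psi_{M_\Sigma}\rangle_\Sigma$ is equivalent to $\psi_M$. The formula includes vacuum graphs and insertions of observables.

* **Observables** (Theorem 6.1). Inserting observables into $\psi_M$ is a quasi-isomorphism from $\mathrm{Obs}^q(M^\circ)$ to the complex of states generated by $\psi_M$.

These results apply to any quantization, in Costello's sense, of a scalar, Yang–Mills, Chern–Simons, holomorphic or topological-holomorphic theory.

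#### Polarization without a boundary condition

An elliptic complex need not admit a local elliptic boundary condition [AB]. Nonlocal Fredholm conditions exist [SS], but we need one that respects the BV pairing and can be used inside renormalized Feynman graphs.

Our replacement is a *cut*. This is a symplectic projection on a collar, equal to $0$ at one end and $1$ at the other, that commutes with the differential and the propagator modulo smoothing operators. The existence of cuts is the main analytic result. A cut splits the fields into a bulk part and a boundary part that are coupled by a smooth kernel. No new divergence arises, so Costello's counterterms suffice.

#### Scope

The space $L$ is a derived, nonlocal polarization. We do not claim that $\Omega$ is a local functional on $\Sigma$. The pairing is renormalized, and depends on the interaction in the collar. Gaussian integrals are normalized, so the one-loop determinant of the free theory is left out. We do not treat corners or degenerate theories such as BCOV theory. For fields with an additional fermion parity, see Remark 3.4.

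### 1.2 Organization of the paper

Section 2 sets up the BV calculus. Section 3 proves that cuts exist. Section 4 constructs the BFV operator and the states, and Section 5 glues them. Section 6 compares states with observables.

**Convention.**

* We work over $\mathbb C$, with $\mathbb Z$-graded bundles of finite rank and the Koszul sign rule. Smooth and compactly supported sections of $E\to X$ are denoted by $\mathcal E$ and $\mathcal E_c$. The pairing $\omega$ has degree $-1$ and comes from a fibrewise nondegenerate pairing with values in densities.

* For an operator $T$ of degree $d$, let $T^\dagger$ be $(-1)^{d(d+1)/2}$ times its graded $\omega$-adjoint. Then $(ST)^\dagger=T^\dagger S^\dagger$. We call $T$ *symmetric* if $T^\dagger=T$.

* $\mathcal A$ is the algebra of properly supported operators $T$ such that $T$ and $T^\dagger$ are continuous on $\mathcal E_c$. The ideal of smooth kernels is $\mathcal S$, and that of compactly supported smooth kernels is $\mathcal S_c$. We write $\equiv$ for congruence modulo $\mathcal S$. The algebra $\mathbb C+\mathcal S_c$ is closed under holomorphic functional calculus, and the spectrum of an element of $\mathcal S_c$ accumulates only at $0$.

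* A *field space* is the image $V$ of a symmetric degree-zero idempotent in $\mathcal A$. Operators on $V$ form the corresponding corner of $\mathcal A$. We call $V$ *compact* if the idempotent has compactly supported kernel. Finite-dimensional odd symplectic spaces are examples.

* $\mathcal O(V)=\prod_k\mathrm{Sym}^kV^*$. Its Taylor coefficients are compactly supported distributions. Fields have *weight* $1$ and $\hbar$ has weight $2$. The ring $\widehat{\mathcal O}(V)$ consists of series in the fields and $\hbar^{\pm1}$ with weight bounded below and finitely many terms of each weight. Support conditions on series are imposed weight by weight.

## 2 Algebraic Preliminaries

### 2.1 Renormalized BV theories

A *free theory* consists of $(E,\omega)$, a symmetric differential operator $Q$ of degree $1$ with $Q^2=0$, and a class modulo $\mathcal S$ of symmetric pseudodifferential operators $P$ of degree $-1$ with
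$$[Q,P]\equiv1,\qquad P^2\equiv0 .$$
Members of this class are called *parametrices*. We put $K_P=1-[Q,P]$. In Costello's setting, $P\equiv Q^{GF}[Q,Q^{GF}]^{-1}$.

We assume that $Q$ is *elliptic*, and allow the Douglis–Nirenberg sense. That is, $E=\bigoplus_sE_s$ with $\omega$ pairing $E_s$ with $E_{-s}$, the component $E_s\to E_{s'}$ of $Q$ has order at most $s-s'$, and the resulting symbol complex is exact. Ordinary elliptic complexes are of this form.

Write $\partial_\delta$ and $\Delta_K$ for contraction with symmetric kernels of degrees $-1$ and $0$. Signs are chosen so that $[Q,\partial_\delta]=\Delta_{[Q,\delta]}$.

**Definition 2.1.** A *theory* assigns two objects to each parametrix $P$ on each open subset. The first is a degree-zero functional $I[P]$ on $\mathcal E_c$, a power series in $\hbar$ of weight at least $3$ with no constant term. The second is a *vacuum density* $\nu[P]$, a linear map $C_c^\infty\to\hbar^2\mathbb C[[\hbar]]$. They satisfy three conditions.

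1. *Renormalization group (RG) equation.* $I[P']$ is the sum of connected graphs with external legs, with vertices $I[P]$ and edges $P'-P$. If $P'-P\in\mathcal S_c$, the connected vacuum graphs add up to $(\nu[P']-\nu[P])(1)$.
2. *Locality.* For each $w$ there is an $n$ with the following property. Call two points linked if at most $n$ steps in $\operatorname{supp}P$ join them. The terms of weight at most $w$ in $I[P]$ are supported on tuples of mutually linked points. These terms with one argument near a point $x$, and $\nu[P]$ near $x$ in the same weights, depend only on the theory and $P$ near the points linked to $x$.
3. *QME.* $(Q+\hbar\Delta_{K_P})e^{I[P]/\hbar}=0$.

Every quantization in the sense of [Cos, Ch. 5] or [CG, Ch. 7] gives such a theory. Indeed, by Costello's renormalization theorem [Cos, Ch. 2, §§13–14], $I[P]$ is the limit as $\varepsilon\to0$ of a sum of graphs. Its vertices are local functionals, including counterterms, and its edges are $P-P_\varepsilon$. Here $P_\varepsilon$ is the heat-kernel propagator from time $0$ to time $\varepsilon$, cut off near the diagonal. A change of this cutoff alters each graph by $O(\varepsilon^\infty)$, so locality can be read off from the graphs.

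To obtain $\nu[P](f)$, take the connected vacuum graphs of the same sum, insert $f$ at one half-edge, and average over half-edges. Then take the finite part as $\varepsilon\to0$. Any fixed linear extension of the limit serves as a finite part.

### 2.2 Quadratic operators

Compressing $Q$ to a summand destroys the identity $Q^2=0$, so we need a slightly wider notion.

**Definition 2.2.** A *BV space* $(V,Q,P)$ is a field space with symmetric operators $Q$ and $P$ of degrees $1$ and $-1$ such that $Q^2\in\mathcal S_c$, $P^2\equiv0$ and $[Q,P]\equiv1$. It is *flat* if $Q^2=0$.

A *quadratic operator* $\mathsf X$ is the sum of $\hbar^2$ times a contraction with a smooth kernel, $\hbar$ times a linear vector field, and a quadratic element of $\mathcal O(V)$. The map $\hbar^{-1}[\mathsf X,-]$ acts on the span of the derivatives $\hbar\partial_u$, $u\in V$, and the linear functions $\ell\in V^*$. Use $\omega$ to identify $V^*$ with compactly supported distributional fields. The action is then a $2\times2$ matrix of operators, and we normalize it by
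$$\hbar^2\Delta_K\leftrightarrow\begin{pmatrix}0&K\\0&0\end{pmatrix},\quad
\hbar^2\partial_\delta\leftrightarrow\begin{pmatrix}0&\delta\\0&0\end{pmatrix},\quad
\hbar Q\leftrightarrow\begin{pmatrix}Q&0\\0&-Q\end{pmatrix},\quad
S_q\leftrightarrow\begin{pmatrix}0&0\\q&0\end{pmatrix}.$$
Here $S_q$ is the quadratic Hamiltonian of $q$. The bracket $\hbar^{-1}[-,-]$ corresponds to the graded commutator of matrices, up to a constant term. That constant vanishes in nonzero degree. Put
$$\mathbf u_P=\begin{pmatrix}1&P\\0&1\end{pmatrix},\qquad \mathbf t_q=\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad \mathbf n=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

For a BV space, let $D_{Q,P}$ be the quadratic operator with matrix
$$\mathbf u_P\,\mathbf t_{-Q}\,\mathbf n\,\mathbf t_Q\,\mathbf u_{-P}
=\begin{pmatrix}(1-PQ)Q&K\\-Q^2&-Q(1-QP)\end{pmatrix},\qquad K=(1-PQ)(1-QP).\tag{2.1}$$
It is well defined because $K\in\mathcal S$ and $Q^2\in\mathcal S_c$. In the flat case, $D_{Q,P}=\hbar(Q+\hbar\Delta_{K_P})$. Formula (2.1) gives
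$$D_{Q,P}^2=0,\qquad D_{Q,P+\delta}=e^{\hbar\partial_\delta}D_{Q,P}e^{-\hbar\partial_\delta},\qquad D_{Q+q,P}=e^{-\hat q/\hbar}D_{Q,P}e^{\hat q/\hbar}\tag{2.2}$$
for symmetric $\delta\in\mathcal S$ and $q\in\mathcal S_c$. Here $\hat q=e^{\hbar\partial_P}S_qe^{-\hbar\partial_P}$ is a quadratic operator, and conjugation by $e^{\hat q/\hbar}$ is a terminating series of commutators.

Now let $U$ be a properly supported degree-zero functional on $V_c$ of weight at least $3$. Suppose that $e^{-U/\hbar}D_{Q,P}(e^{U/\hbar})$ has compact support. The complex of *amplitudes* is
$$\mathcal M(V)=e^{U/\hbar}\,\widehat{\mathcal O}(V),\qquad\text{with differential }D_{Q,P}.$$
As a space it depends only on $U$ modulo compactly supported functionals.

The noncompact support of $U$ causes no difficulty. A connected contraction of properly supported kernels is finite once it has a compactly supported leg, vertex or edge. A contraction without external legs vanishes if its degree is nonzero. Hence identities such as $D_{Q,P}^2=0$ can be checked with $U$ cut off outside a large compact set.

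### 2.3 BV pushforward

Fix a BV space $(L,Q_L,P_L)$ with such a functional $U$. We consider flat BV spaces $V=Y\oplus L$ with $Y$ compact. Modulo $\mathcal S_c$, their operators are required to be block diagonal, with $L$-blocks $Q_L$ and $P_L$.

**Definition 2.3.** A *canonical map* $V_1\to V_2$ is a pair $(\varphi,h)$. Here $\varphi:V_1\to V_2$ has degree $0$, and $h$ is a symmetric operator of degree $-1$ on $V_2$. Modulo $\mathcal S_c$ they are block diagonal, with $L$-blocks $1$ and $0$. They satisfy
$$\varphi Q_1=Q_2\varphi,\qquad \varphi\varphi^\dagger=1-[Q_2,h],\qquad \delta:=\varphi P_1\varphi^\dagger+h-P_2\in\mathcal S_c .$$
We also require that $(\varphi^\dagger,h')$ satisfy the same conditions for some $h'$.

Canonical maps compose by $(\varphi',h')(\varphi,h)=(\varphi'\varphi,\,h'+\varphi'h\varphi'^\dagger)$. The pullback
$$\varphi^*A=(e^{\hbar\partial_\delta}A)\circ\varphi$$
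maps $\mathcal M(V_2)$ to $\mathcal M(V_1)$ and respects composition. It is a cochain map, because $\varphi K_{P_1}\varphi^\dagger=K_{P_2+\delta}$. We call two closed amplitudes *equivalent* if a chain of pullbacks and additions of exact terms joins them.

**Lemma 2.4.** If $\tilde p$ has degree $0$ and $r=\tilde p^2-\tilde p\in\mathcal S_c$, there is an idempotent $p$ with $p-\tilde p\in\mathcal S_c$. It is symmetric if $\tilde p$ is.

*Proof.* Let $\chi$ be the indicator function of a disc around $0$ of radius less than $1/4$, whose boundary misses the spectrum of $r$. Put
$$p=\tfrac12\chi(r)+(\tilde p-\tfrac12)\,\chi(r)(1+4r)^{-1/2}.$$
Since $(\tilde p-\frac12)^2=r+\frac14$, we have $p^2=p$. The other claims are clear from the formula. ∎

A *gauge* is a symmetric operator $G$ of degree $-1$ on $Y$ such that $G\equiv P_Y$, $G^2=0$ and $GQG=G$.

**Proposition 2.5.** Gauges exist. For any gauge, $\kappa=(1-GQ_Y)(1-Q_YG)$ is a symmetric idempotent of finite rank. Put
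$$R=\operatorname{im}\kappa,\quad V'=R\oplus L,\quad i=(1-GQ)|_{V'},\quad Q'=i^\dagger Qi,\quad P'=0\oplus P_L .$$
Then $V'$ is flat, and $(i,G):V'\to V$ and $(i^\dagger,0):V\to V'$ are canonical maps. The *pushforward* $G_*:=i^*$ is a homotopy equivalence $\mathcal M(V)\to\mathcal M(V')$, with homotopy inverse $(i^\dagger)^*$.

*Proof.* In degrees $\le0$, lift $P_YQ_Y$ to an idempotent $e$ by Lemma 2.4. Extend it to the other degrees by the condition $e^\dagger=1-e$. Then $e\equiv P_YQ_Y$ in all degrees, and $G_0=eP_Ye^\dagger\equiv P_Y$. On the image of $e$, the operator $G_0Qe$ is the identity plus a smoothing operator. Let $f(z)=0$ near $0$, and $f(z)=1/z$ near the rest of its spectrum. Then $G=f(G_0Qe)G_0$ is symmetric and congruent to $P_Y$. It satisfies $G^2=0$ because $e^\dagger e=0$, and $GQG=G$ because $zf^2=f$.

For any gauge, the identities $G^2=0$ and $GQG=G$ give $\kappa^2=\kappa$ and $G\kappa=0$. Since $\kappa$ is smoothing and $Y$ is compact, $\kappa$ has finite rank. Every term of $1_Y-\kappa$ begins or ends with $G$, while $(1-GQ)G=0=G(1-QG)$. It follows that
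$$i^\dagger i=1,\qquad Gi=0,\qquad ii^\dagger=(1-GQ)(1-QG)=1-[Q,G].$$
Hence $iQ'=Qi$ and $Q'^2=0$, and both pairs are canonical maps.

By (2.2), we may replace $P$ with $\tilde P=iP'i^\dagger+G$. Then $i^*$ and $(i^\dagger)^*$ are plain substitutions. We have $V=iV'\oplus C$ with $C=\operatorname{im}[Q,G]$, and $K_{\tilde P}=iK_{P'}i^\dagger$. Thus
$$D_{Q,\tilde P}=D_{Q',P'}\otimes1+1\otimes\hbar Q|_C .$$
We may also replace $U$ with $U\circ i^\dagger$, since they differ by a compactly supported functional. On $C$ we have $[Q,G]=1$. So the derivation $G$, divided by $\hbar$ and by the polynomial degree in $C$, gives a homotopy $H$ between $(i^\dagger)^*i^*$ and the identity. The other composite is the identity. Note that $i^*H=0$. ∎

This is the usual BV pushforward [Cos, CMR2], with $Q_Y^2\neq0$ allowed. Compare [JPZ, CM] for its homological properties.

Every closed amplitude is equivalent to each of its pushforwards. Moreover, any chain of equivalences can be pushed to finite-dimensional $Y$, by replacing each $\varphi$ with $i_2^\dagger\varphi i_1$. In particular, when $L=0$ and $Q$ is acyclic, an equivalence class is simply an element of $\mathbb C((\hbar))$.

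## 3 Polarization on a Collar

Let $N=\mathbb R\times\Sigma$ with $\Sigma$ closed, and let $x$ be the coordinate on $\mathbb R$. Fix a smooth function $\theta(x)$ equal to $0$ for $x\ll0$ and to $1$ for $x\gg0$. We make no assumption on the behaviour of the free theory at the two ends.

**Definition 3.1.** A *cut* is a symmetric degree-zero idempotent $p\in\mathcal A$ such that $p-\theta$ has compactly supported kernel and $[Q,p]\equiv[P,p]\equiv0$.

Let $\mathcal J\subset\mathcal A/\mathcal S$ be the ideal of classes with a compactly supported representative. Let $\mathcal B$ consist of the classes that commute with $\theta$ modulo $\mathcal J$. It contains all properly supported pseudodifferential operators. We use the same notation for operators between different bundles, which we identify with pullbacks from $\Sigma$. Symbols are of type $(1,0)$. We write $F^!=F^*\otimes\mathrm{Dens}$, and $T^t$ for the transpose of $T$.

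### 3.1 Symmetric elliptic operators

The next lemma removes all derivatives in the direction of $x$. Its proof uses parallel transport, in the manner of Kato [Ka] and Moser [Mo].

**Lemma 3.2.** Let $B:\Gamma(F)\to\Gamma(F^!)$ be a properly supported elliptic pseudodifferential operator of order $0$ on $N$, with $B^t=B$. There are an invertible $T\in\mathcal B$ and a symmetric operator $B_0$ on $\Sigma$ such that $T^tBT\equiv1\otimes B_0$.

*Proof.* *Step 1: removing the dependence on $x$.* Solve
$$[\partial_x,T_1]\equiv-\tfrac12B^{-1}[\partial_x,B]\,T_1$$
for an elliptic operator $T_1$ of order $0$. For the principal symbol this is a linear ordinary differential equation in $x$, which we solve with value $1$ at $x=0$. The lower-order corrections solve inhomogeneous equations of the same kind, and we sum them asymptotically.

Then $[\partial_x,T_1^tBT_1]\equiv0$. Integrating in $x$ shows that the kernel of $T_1^tBT_1$ is translation invariant up to a smooth kernel. So we may assume that $B$ is translation invariant.

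The Fourier transform in $x$ turns $B$ into a family $B(\tau)$ on $\Sigma$, elliptic of order $0$ with parameter $\tau\in\mathbb R$, with $B(-\tau)^t=B(\tau)$. We use the calculus with parameter [Sh, §9]. In it, $\partial_\tau$ lowers the order by one. A family of order $-k$ has norm $O(\langle\tau\rangle^{l-k})$ from $H^s$ to $H^{s+l}$, for $0\le l\le k$.

Call a family *residual* if it is a Schwartz function of $\tau$ with values in smoothing operators on $\Sigma$. There is a family $C(\tau)$ of order $0$, inverse to $B(\tau)$ modulo residual families, with $C(-\tau)^t=C(\tau)$.

*Step 2: removing the dependence on $\tau$.* Solve
$$\partial_\tau T_2=-\tfrac12C\,(\partial_\tau B)\,T_2,\qquad T_2(0)=1,$$
in the bounded operators on each $H^s(\Sigma)$. The coefficient has order $-1$. By Gronwall's inequality, $T_2(\tau)^{\pm1}$ grow at most polynomially on each $H^s$. Moreover $\partial_\tau^kT_2=a_kT_2$ and $\partial_\tau^kT_2^{-1}=T_2^{-1}a_k'$, where $a_k$ and $a'_k$ have order $-k$.

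Put $B_2(\tau)=T_2(-\tau)^tB(\tau)T_2(\tau)$. Its derivative is
$$T_2(-\tau)^t\Big(\partial_\tau B-\tfrac12(\partial_\tau B)CB-\tfrac12BC(\partial_\tau B)\Big)T_2(\tau),$$
which is residual. Therefore $B_2(\tau)$ converges rapidly to limits $B_\pm$ as $\tau\to\pm\infty$. We have $B_-=B_+^t$, and $B_\pm-B(0)$ is smoothing on $\Sigma$.

For large $\tau$, the operator $B_2(\tau)$ has an inverse on $L^2$ of polynomially bounded norm. Since $B_2(\tau)-B_+=O(\tau^{-\infty})$, the operator $B_+$ is invertible.

*Step 3: matching the two limits.* The symmetric elliptic operator $B(0)$ has index zero. Let $\ell_a$ be smooth sections of $F^!$ that restrict to a basis of the dual of $\ker B(0)$. Then
$$B_0=B(0)+\sum_a\ell_a\otimes\ell_a$$
is symmetric and invertible. The operator $g=B_+^{-1}B_0$ is the identity plus a smoothing operator.

Put $T_3(\tau)=1+\theta(\tau)(g-1)$. It is invertible modulo residual families, with inverse $1+\theta(\tau)(g^{-1}-1)$. Since $B_+g=B_0=g^tB_-$, the family
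$$T_3(-\tau)^tB_2(\tau)T_3(\tau)-B_0$$
is residual.

*Step 4: returning to $N$.* All the families $\Phi(\tau)$ used above have two properties. On each $H^s$, every derivative of $\Phi$ grows at most polynomially. For all $s$ and $l$,
$$\|\partial_\tau^k\Phi\|_{H^{-s}\to H^s}=O(\langle\tau\rangle^{-l})\qquad\text{for all large }k.$$
Both properties are preserved by products and transposes.

The first makes the Fourier multiplier $\Phi$ and its transpose continuous on Schwartz sections. The second shows that its kernel is smooth for $x\ne x'$, and rapidly decreasing in $x-x'$ together with all derivatives. Cutting off this kernel to $|x-x'|<1$ therefore changes $\Phi$ by a residual family and produces an element of $\mathcal B$. This defines a homomorphism from such families, modulo residual ones, to $\mathcal B$. We take $T=T_1T_2T_3$. ∎

### 3.2 Existence of cuts

For $k\le0$, put $J^k=E^{k-1}\oplus E^{k-3}\oplus\cdots$. Add to the free theory the complexes $J^k\xrightarrow{1}J^k$, placed in degrees $k$ and $k+1$, together with their duals. On these *auxiliary fields*, take $P$ to be the inverse of $Q$. They do not enter the interaction. They are defined on the whole manifold, and they change neither the effective action nor the cohomology of observables. From now on they are included.

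**Theorem 3.3.** Every elliptic free theory on $N$, with these auxiliary fields, has a cut.

*Proof.* We first work modulo $\mathcal S$, where $Q^2=P^2=0$ and $QP+PQ=1$. We allow images of pseudodifferential idempotents as objects. A *near cut* of an object is an idempotent endomorphism congruent to $\theta$ modulo $\mathcal J$. Isomorphisms in $\mathcal B$ transport near cuts.

*Bundles have near cuts.* Choose a smooth function $s(x)$ that vanishes for $x\le-1$ and satisfies $s(x)^2+s(-x)^2=1$. The projection of Coifman and Meyer [CoM],
$$(\pi u)(x)=s(x)\big(s(x)u(x)+s(-x)u(-x)\big),$$
is a near cut of any bundle. It equals its transpose and commutes with $1\otimes B_0$. For $B$ and $T$ as in Lemma 3.2, the near cut $p=T\pi T^{-1}$ therefore satisfies $p^tB=Bp$.

*Reduction to bundles.* Let $W^k$ be the image of $PQ$ in degree $k$. Then $\mathcal E^k\cong W^k\oplus W^{k-1}$. Before the auxiliary fields are added, this gives
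$$W^k\oplus\Gamma(J^k)\cong\bigoplus_{l\le k}W^l\cong\Gamma(E^k\oplus E^{k-2}\oplus\cdots).\tag{3.1}$$
The auxiliary fields add $\Gamma(J^k)$ to $W^k$ for $k<0$, and $\Gamma(J^0\oplus J^{0!})$ to $W^0$. After this enlargement, each $W^k$ with $k\le0$ is isomorphic to the sections of a bundle. In particular it has a near cut $p_k$.

*The middle degree.* We need $p_0$ to be self-adjoint for the symmetric form $\omega(-,Q-)$ on $W^0$. Conjugate by an order reduction that preserves $\omega$, so that $Q$ has order $0$. By ellipticity, there is an operator $h$ of order $0$ with $[Q,h]=1$ and $h^2=0$. We may take $h=Q^\star(QQ^\star+Q^\star Q)^{-1}$, where $\star$ is a Hermitian adjoint.

Repeat (3.1) with $h$ in place of $P$. We obtain a bundle $F$ and operators $u:\Gamma(F)\to\mathcal E^0$ and $u':\mathcal E^0\to\Gamma(F)$ of order $0$, with $u'u=1$ and $uu'=hQ$. The symmetric operator $B=u^\dagger Qu$ has order $0$ and is elliptic, with inverse $u'hu'^\dagger$. The map $PQu$ is an isomorphism $\Gamma(F)\to W^0$ that pulls our form back to $B$. So $W^0$ has a near cut $p_0$ with $p_0^\dagger Q=Qp_0$.

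*Assembly.* In degree $k\le0$, define
$$\bar p=p_k+Qp_{k-1}P .$$
Define $\bar p$ in degrees $\ge1$ by $\bar p^\dagger=\bar p$. This is a near cut. It commutes with $Q$ and $P$ between nonpositive degrees by construction, and between positive degrees by taking adjoints. Between degrees $0$ and $1$ it commutes with them because $p_0^\dagger Q=Qp_0$.

Finally, choose a symmetric representative $\tilde p$ of $\bar p$ such that $\tilde p-\theta$ has compact support. Then $\tilde p^2-\tilde p\in\mathcal S_c$, and Lemma 2.4 gives a cut. ∎

**Remark 3.4.** Suppose the fields carry an additional fermion parity. Then $B(0)$ is antisymmetric on the fermions, and Step 3 of Lemma 3.2 needs the fermionic part of its kernel to have even dimension. This is the only place where parity matters.

## 4 BV-BFV Description of an Elliptic Theory

### 4.1 The boundary theory

We now write a collar as $N=(-1,0)\times\Sigma$, with the boundary at $x=0$.

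**Definition 4.1.** *Boundary data* consist of a step function $\theta$, a cut $p$, and a parametrix $P_N$ on $N$ supported in $|x-x'|\le\frac12$. They determine
$$L=p\,\mathcal E(N),\qquad Q_L=pQp,\qquad P_L=pP_Np,\qquad U=I[P_N]\big|_{L_c}.$$
The *BFV operator* is $\Omega=e^{-U/\hbar}D_{Q_L,P_L}e^{U/\hbar}$.

Boundary data exist on every collar by Theorem 3.3. Since $[Q,p]\in\mathcal S_c$, the triple $(L,Q_L,P_L)$ is a BV space. Explicitly, with $K$ as in (2.1),
$$\Omega=\hbar^2\Delta_K+\hbar\big((1-P_LQ_L)Q_L+\{U,-\}_K\big)+\rho,\qquad \rho=e^{-U/\hbar}D_{Q_L,P_L}(e^{U/\hbar}).\tag{4.1}$$
The function $\rho$ measures the failure of the QME on $L$. It is the analogue of the boundary anomaly found in [WY] for one-dimensional BF theory, and of the curvature term in [RS].

Let $\mathcal E^\partial=L/L_c$ be the space of germs of fields at the boundary end of $N$. By locality, the Taylor coefficients of the classical vector field $Q+\{I[P_N]|_{\hbar=0},-\}$ descend to $\mathcal E^\partial$. This formal dg space is the derived phase space of the classical theory. For TQM, it is quasi-isomorphic to the target symplectic space used in [WY].

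**Theorem 4.2.**

1. $\Omega$ acts on $\mathcal O(L)[[\hbar]]$ and $\Omega^2=0$. For a disjoint union of collars, $L=L_1\oplus L_2$ and $\Omega=\Omega_1\otimes1+1\otimes\Omega_2$.
2. The operators belonging to two parametrices $P_N$ and $P_N'$ are conjugate on $\widehat{\mathcal O}(L)$.
3. The semiclassical symbol $S^\partial$ of $\Omega$ is a degree-one function on $T^*L=L\oplus L^*$ with $\{S^\partial,S^\partial\}=0$. The projection $T^*L\to\mathcal E^\partial$ takes its Hamiltonian vector field to the classical vector field, and is a quasi-isomorphism on linearized complexes.

*Proof.* (1) Near $x=0$ we have $p=1$, so $\rho$ vanishes there by locality and the QME. Near $x=-1$ we have $p=0$. Hence $\rho$ has compact support in each weight, and (4.1) preserves $\mathcal O(L)[[\hbar]]$. The square vanishes by (2.2). Additivity is clear.

(2) Put $\delta=P_L'-P_L$, and consider
$$a\mapsto e^{-U'/\hbar}e^{\hbar\partial_\delta}(e^{U/\hbar}a).$$
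Here we omit the vacuum graphs built from $U$ alone. The remaining connected graphs built from $U$ add up to $U'$ outside a compact set, by the RG equation and locality. So the map preserves $\widehat{\mathcal O}(L)$. It is invertible, and it intertwines $\Omega$ and $\Omega'$ by (2.2).

(3) The coefficient of $\hbar^n$ in (4.1) has order at most $n$. So the symbol is defined, and $\Omega^2=0$ gives $\{S^\partial,S^\partial\}=0$.

At a point $(\phi,\eta)\in L\oplus L^*$, the $L$-component of the Hamiltonian vector field has two parts. One is the classical limit of the vector field in (4.1), which agrees near $x=0$ with the classical vector field. The other is $K\eta$, which lies in $L_c$. This proves the claim about vector fields.

The linearized projection is surjective. Its kernel is $L_c\oplus L^*$, with differential (2.1). Consider
$$\mathbf h=\mathbf u_P\begin{pmatrix}0&0\\1&0\end{pmatrix}\mathbf u_{-P}=\begin{pmatrix}P&-P^2\\1&-P\end{pmatrix},\qquad P=P_L .$$
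It preserves $L_c\oplus L^*$, because $P^2$ is smoothing. The middle matrix commutes with $\mathbf t_Q$, and its anticommutator with $\mathbf n$ is $1$. So $\mathbf h$ is a contracting homotopy of the kernel. ∎

Part (2) is the homotopic renormalization of the BFV operator asked for in [WY].

### 4.2 States and the mQME

As in [CMR2], a state is a Gaussian times a power series. Let $R$ be a finite-dimensional odd symplectic space. On $R\oplus L$, put $Q_0=0\oplus Q_L$ and $P_0=0\oplus P_L$. Then
$$\hbar^2\Delta_R+\Omega=e^{-U/\hbar}D_{Q_0,P_0}e^{U/\hbar}.$$

**Definition 4.3.** A *state* is an expression
$$\psi=e^{-U/\hbar}e^{\hat q/\hbar}A,$$
where $q\in\mathcal S_c$ is symmetric of degree $1$, $(Q_0+q)^2=0$, and $A\in\mathcal M(R\oplus L)$. The factor $e^{\hat q/\hbar}$ is a formal symbol, past which operators are moved by (2.2). Thus the mQME $(\hbar^2\Delta_R+\Omega)\psi=0$ means $D_{Q_0+q,P_0}A=0$. Two solutions are *equivalent* if their amplitudes are.

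The formal symbol can usually be evaluated. Suppose that $g=1+P_0q$ is invertible. Then the matrix of $e^{\hat q/\hbar}$ factors as
$$\mathbf u_{P_0}\mathbf t_q\mathbf u_{-P_0}=\mathbf t_{qg^{-1}}\begin{pmatrix}g&0\\0&(g^\dagger)^{-1}\end{pmatrix}\mathbf u_{\delta},\qquad\delta=-g^{-1}P_0qP_0 .$$
So we may identify
$$e^{\hat q/\hbar}A=e^{S_{qg^{-1}}/\hbar}\cdot(e^{\hbar\partial_\delta}A)\circ g^{-1}.\tag{4.2}$$
This identification is compatible with the differentials.

Now let $M$ be compact, and choose boundary data on a collar $N$ of $\partial M$. Extend $p$ by zero to $M^\circ$. Then
$$\mathcal E(M^\circ)=Y\oplus L,\qquad Y=(1-p)\,\mathcal E(M^\circ),$$
and $Y$ is compact. The operator $Q$ is block diagonal modulo $\mathcal S_c$. Since $p$ commutes with parametrices modulo $\mathcal S$, there is a parametrix of the form $P=P_Y\oplus P_L$. It agrees with $P_N$ near $\partial M$. By locality, $I[P]-U$ and $\nu[P]-\theta\,\nu[P_N]$ have compact support. Put
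$$A_M[P]=e^{(I[P]+c_M[P])/\hbar}\in\mathcal M(Y\oplus L),\qquad c_M[P]=\big(\nu[P]-\theta\,\nu[P_N]\big)(1).\tag{4.3}$$
For a gauge $G$ on $Y$, the *state of $M$* is
$$\psi_M=e^{-U/\hbar}e^{\hat q/\hbar}\,G_*A_M,\qquad q=Q'-Q_0,$$
with $R$ and $Q'$ as in Proposition 2.5.

**Theorem 4.4.**

1. $\psi_M$ satisfies the mQME. It does not depend on $P_Y$, and its equivalence class does not depend on $G$.
2. $G$ can be chosen so that $\psi_M=e^{S^{\rm eff}/\hbar}$ with $S^{\rm eff}\in\mathcal O(R\oplus L)[[\hbar]]$.
3. For a smooth family of gauges $G_t$, identify the residual spaces by a smooth family of symplectic isomorphisms. Then
$$\partial_t\psi_M=c_t\psi_M+(\hbar^2\Delta_R+\Omega)\zeta_t ,$$
where the number $c_t$ depends only on the free theory and these choices.
4. If $M$ is closed and $G$ is Costello's propagator from scale $0$ to scale $\infty$, then $\hbar\log\psi_M$ is his effective action on harmonic fields.

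The scalar $c_t$ reflects the omitted free determinant, and can be removed by rescaling. So part (3) is the gauge independence required in [CMR3].

*Proof.* (1) The QME says $D_{Q,P}A_M=0$, and $G_*$ is a cochain map. The RG equation says $A_M[P+\delta]=e^{\hbar\partial_\delta}A_M[P]$ for $\delta\in\mathcal S_c$, so $G_*A_M$ does not depend on $P_Y$. Each $G_*A_M$ is equivalent to $A_M$.

(2) The $L$-block of $q$ is $-Q_{LY}GQ_{YL}$. Hence $1+P_0q$ is invertible exactly when $1-Gm$ is, where $m=Q_{YL}P_LQ_{LY}$ is symmetric and smoothing.

Let $k(z)=0$ near $1$, and $k(z)=1$ near the rest of the spectrum of $Gm$. Put
$$G_1=k(Gm)G=Gk(mG).$$
This operator is symmetric and congruent to $G$. The two formulas for it give $G_1^2=0$ and $G_1QG_1=G_1$. So $G_1$ is a gauge, and $1$ is not an eigenvalue of $G_1m$. For this gauge, (4.2) applies. Expansion in connected graphs then gives $S^{\rm eff}$.

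(3) Write $A_t=i_t^*A_M$ and $\xi=i_t^\dagger\,\partial_ti_t\in\mathcal S_c$. Then $\xi^\dagger=-\xi$ and $\partial_tq=[Q',\xi]$.

Fix $t$, and consider the canonical maps $(\varphi_s,h_s)=(i_t^\dagger i_s,\ i_t^\dagger G_si_t)$. At $s=t$ they equal $(1,0)$. Differentiating $G_sQG_s=G_s$ and using $G_ti_t=0$ shows that $\partial_sh_s=0$ there. So $\hbar\,\partial_s\varphi_s^*|_{s=t}$ is the quadratic operator $\mathsf X$ with matrix
$$-\mathbf u_{P_0}\operatorname{diag}(\xi,\xi)\,\mathbf u_{-P_0}.$$

Let $H$ be the homotopy of Proposition 2.5 for $G_t$. Up to sign, $\varphi_s^*A_t-A_s$ is the coboundary of $i_s^*HA_M$, and this primitive vanishes at $s=t$. Differentiating, we find that $\partial_tA_t-\hbar^{-1}\mathsf XA_t$ is exact.

Let $\hat\xi$ be the quadratic operator with matrix $\mathbf u_{P_0}\left(\begin{smallmatrix}0&0\\ \xi&0\end{smallmatrix}\right)\mathbf u_{-P_0}$. Multiplying matrices and using (2.1) gives
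$$\partial_t\hat q+\mathsf X=-\hbar^{-1}[D_{Q',P_0},\hat\xi]+\hbar c_t$$
for a number $c_t$. Since $A_t$ is closed, $(\hbar^{-1}\partial_t\hat q+\partial_t)A_t-c_tA_t$ is exact. This is the claim.

(4) Here $L=0$, $R$ is the space of harmonic fields, and $Q'=0$. By the RG equation, $G_*A_M$ is the restriction of $A_M[G]$ to $R$. ∎

## 5 Gluing

Let $\Sigma\subset M^\circ$ be a closed two-sided hypersurface. Choose a collar $N=(-1,1)\times\Sigma$ disjoint from the collar of $\partial M$. Choose boundary data on both halves of $N\setminus\Sigma$, with $\Sigma$ as the boundary end. Denote their sums by $\theta^\circ,p^\circ,P^\circ,L^\circ,U^\circ$. Denote the data belonging to $\partial M$ by $L',U'$.

Since $p^\circ=1$ near $\Sigma$, it extends to a compactly supported idempotent on $\mathcal E(N)$. Its image $Y_\Sigma$ is a compact field space. The pairing will be an integral over $Y_\Sigma$.

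### 5.1 The renormalized pairing

Choose a parametrix $P^N$ on $N$. Choose functions $f_j(x)$ supported in $|x|<1/j$ and equal to $1$ near $0$. Multiplying kernels, put
$$P_j=(1-f_j\otimes f_j)P^\circ+(f_j\otimes f_j)P^N .$$
The closure of $\operatorname{supp}P^\circ$ meets $\Sigma\times N$ only in $\Sigma\times\Sigma$. Hence $P_j$ is a parametrix on $N$. It agrees with $P^\circ$ unless $|x|,|x'|<1/j$. Locality therefore gives the following statement.

$(*)$ Given a weight bound and $c>0$, for all large $j$ the functionals $I[P_j]$ and $I[P^\circ]$ agree up to that weight whenever one argument lies in $|x|\ge c$. The same holds for $\nu[P_j]$ and $\nu[P^\circ]$ on $|x|\ge c$.

Put
$$U_j=I[P_j]\big|_{Y_\Sigma}+\nu[P_j](\theta^\circ).$$

Let $V^\circ=Y\oplus L^\circ\oplus L'$ be a flat BV space as in Section 2.3, with parametrix $P$. Put $V=Y\oplus Y_\Sigma\oplus L'$. Near $\Sigma$, the differential of $V^\circ$ is the original differential operator, so it also defines a flat differential on $V$. For large $j$, the kernel $P^{(j)}=P+P_j-P^\circ$ makes $V$ a BV space. Restriction of fields gives $\widehat{\mathcal O}(V^\circ)\subset\widehat{\mathcal O}(V)$. For $A\in\mathcal M(V^\circ)$, write
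$$A=e^{(U'+U^\circ)/\hbar}a,\qquad A_j=e^{(U'+U_j)/\hbar}a\in\mathcal M(V).$$

**Lemma 5.1.** Fix a large $l$. The sequence $e^{\hbar\partial_{P_l-P_j}}A_j$ is eventually constant in each weight. Its limit defines a cochain map
$$\Gamma:\mathcal M(V^\circ)\to\mathcal M(V),$$
where $V$ carries the parametrix $P^{(l)}$. Canonical maps between spaces $V^\circ$ extend to the spaces $V$, and $\Gamma$ commutes with their pullbacks.

*Proof.* Fix a weight bound, and let $j,k$ be large. The kernel $P_k-P_j$ is smooth and supported close to $\Sigma$. There $p^\circ=1$, and the relevant terms of $a$ vanish. By $(*)$, the density $\nu[P_k]-\nu[P_j]$ is supported where $\theta^\circ=1$. So the RG equation, including its constant term, gives
$$e^{\hbar\partial_{P_k-P_j}}A_j=A_k$$
up to the chosen weight. This proves that the limit exists.

After the exponential prefactor is removed, the differential of $A_j$ has three kinds of terms: the free operator applied to $a$, the bracket of $a$ with $U'+U_j$, and $a$ times the failure of the QME for $U'+U_j$. The first two agree with their counterparts for $A$ by $(*)$. The failure of the QME vanishes on a neighbourhood of $\Sigma$ that does not depend on $j$, both for $U_j$ and for $U^\circ$. Outside this neighbourhood the two failures agree by $(*)$. So $\Gamma$ is a cochain map.

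A canonical map equals $(1,0)$ near $\Sigma$, so it extends across $\Sigma$. For large $j$, its kernel $\delta$ does not change when $P^\circ$ is replaced by $P_j$. Its effect on $a$ is computed from connected graphs attached to a compact set disjoint from $\Sigma$. By $(*)$, these graphs are the same for $U_j$ and $U^\circ$. ∎

Let $\psi$ be a state on $R\oplus L^\circ\oplus L'$ with amplitude $A$. Choose a gauge $G'$ on the compact space $R\oplus Y_\Sigma$. Define $\langle\psi\rangle_\Sigma$ to be the state with amplitude
$$G'_*\,\Gamma A .$$
This operation combines the pairing and the pushforward of [CMR3]. Apart from $\psi$ itself, it uses only the theory on $N$. By Lemma 5.1 and Proposition 2.5, it preserves the mQME and is well defined on equivalence classes. In particular, the resulting class does not depend on $G'$.

### 5.2 The gluing formula

Let $M_\Sigma$ be $M$ cut along $\Sigma$. It carries the restricted theory and the boundary data chosen above.

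**Theorem 5.2.** $\Gamma A_{M_\Sigma}=A_M$, and $\langle\psi_{M_\Sigma}\rangle_\Sigma$ is equivalent to $\psi_M$. The same holds after inserting any closed observable on $M^\circ\setminus\Sigma$. If $M_\Sigma=M_1\sqcup M_2$, this reads
$$\psi_M\sim\langle\psi_{M_1}\otimes\psi_{M_2}\rangle_\Sigma .$$

*Proof.* The fields on the two manifolds are
$$\mathcal E(M_\Sigma^\circ)=Y\oplus L^\circ\oplus L'=V^\circ,\qquad \mathcal E(M^\circ)=Y\oplus Y_\Sigma\oplus L'=V,$$
with the same $Y$. Fix a weight bound, and let $j$ be large. Compare the two functionals
$$I[P]-U^\circ,\qquad I[P^{(j)}]-I[P_j]\big|_{Y_\Sigma}.$$
By locality, both vanish on a neighbourhood of $\Sigma$ that does not depend on $j$, and they agree outside it. The same is true of the densities $\nu[P]-\theta^\circ\nu[P^\circ]$ and $\nu[P^{(j)}]-\theta^\circ\nu[P_j]$. Hence
$$c_M[P^{(j)}]=c_{M_\Sigma}[P]+\nu[P_j](\theta^\circ).$$
By (4.3), these identities say that $(A_{M_\Sigma})_j=A_M[P^{(j)}]$ up to the chosen weight. The RG equation now gives $\Gamma A_{M_\Sigma}=A_M$.

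Let $G$ be the gauge on $Y$ used for $\psi_{M_\Sigma}$. By Lemma 5.1,
$$G'_*\,\Gamma\,G_*A_{M_\Sigma}=G'_*\,G_*\,\Gamma A_{M_\Sigma}=G'_*\,G_*A_M .$$
The right side is a pullback of $A_M$ along a canonical map. So it is equivalent to every pushforward of $A_M$. The second component of this canonical map, $G+iG'i^\dagger$, is the glued propagator.

For an observable $f$ on $M^\circ\setminus\Sigma$, the same computation gives $(fA_{M_\Sigma})_j=fA_M[P^{(j)}]$ up to the chosen weight. Thus $\Gamma(fA_{M_\Sigma})=\tilde fA_M$, where $\tilde f$ is the observable on $M^\circ$ that equals $f$ at the parametrices $P^{(j)}$, weight by weight for large $j$. This is the extension of $f$ by the structure map of the factorization algebra [CG]. The rest of the argument is unchanged. ∎

If $M$ is closed and $Q$ is acyclic, Theorem 5.2 is an equality in $\mathbb C((\hbar))$. It expresses the renormalized sum of vacuum graphs on $M$ through the states of the pieces.

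## 6 From States to Observables

The quantum observables on $M^\circ$ form the complex [CG]
$$\mathrm{Obs}^q(M^\circ)=\big(\mathcal O(\mathcal E(M^\circ))[[\hbar]],\ Q+\hbar\Delta_{K_P}+\{I[P],-\}\big).$$
Let $\mathcal H_M$ be the space of states with the same Gaussian factor as $\psi_M$ and with amplitude in $\mathcal O(R\oplus L)[[\hbar]]\cdot G_*A_M$. Give it the differential $\hbar^{-1}(\hbar^2\Delta_R+\Omega)$. For a gauge as in Theorem 4.4(2), formula (4.2) identifies
$$\mathcal H_M=\mathcal O(R\oplus L)[[\hbar]]\cdot e^{S^{\rm eff}/\hbar}.$$

**Theorem 6.1.** The map $f\mapsto G_*(fA_M)$ is a quasi-isomorphism $\mathrm{Obs}^q(M^\circ)\to\mathcal H_M$ that sends $1$ to $\psi_M$. In particular, up to quasi-isomorphism, the pair $(\mathcal H_M,\psi_M)$ does not depend on the collar, the cut, the parametrix or the gauge.

*Proof.* By the QME, multiplication by $A_M$ intertwines the differential of $\mathrm{Obs}^q$ with $\hbar^{-1}D_{Q,P}$. So the map is a cochain map.

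The RG flow identifies the observables for different parametrices, so we may use $\tilde P=iP_0i^\dagger+G$. Then
$$G_*(fA_M)=(f\circ i)\,G_*A_M,$$
and the map is $f\mapsto f\circ i$.

Filter both complexes by weight. The filtrations are complete and bounded below. The bracket with the interaction raises the weight, so the associated graded map is restriction along $i$ for the free theory. The homotopy in the proof of Proposition 2.5, taken with $U=0$, shows that this is a homotopy equivalence. For the differential $\hbar^{-1}D_{Q,\tilde P}$, this homotopy involves no negative powers of $\hbar$. Hence the map is a quasi-isomorphism. ∎

When $M$ is a ball, Theorem 6.1 is the state–operator correspondence: observables in the ball are the same as states on the sphere, with residual fields, in the sector of the ball. For general $M$, it identifies the wave-function and factorization-algebra descriptions of a state, which were compared for TQM in [WY, §5].
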